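\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Bo}{\mathcal B_0(X)}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}

\title{Determinantal point processes with\\ correlation kernels without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a locally compact Polish space $X$ with a Radon measure. We ask which functions $K(x,y)$ are correlation kernels of determinantal point processes on $X$. For Hermitian kernels the answer is $0\le K\le1$ (Macchi, Soshnikov). For kernels which are $J$-Hermitian with respect to a splitting $X=X_1\sqcup X_2$, it is $0\le\widehat K\le1$, where $\widehat K=KP_1+(1-K)P_2$ (Lytvynov). We remove the symmetry assumption. In a class which contains all continuous and all locally trace-class kernels, a real kernel with its natural diagonal values is a correlation kernel if and only if, for every splitting of every pre-compact set, the corresponding operator $\widehat K$ has no negative eigenvalue. Complex kernels require one more spectral condition. The same conditions characterize the correlation operators with locally bounded kernels. We also show that $\|2K-1\|\le1$ suffices for every real operator whose symmetric part is locally trace-class, and we describe the $J$-Hermitian correlation kernels under no a priori assumption other than measurability.
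\end{abstract}

\section{Introduction and preliminaries}

\subsection{Hermitian and $J$-Hermitian kernels}

Throughout, $X$ is a locally compact Polish space with a fixed metric, $m$ is a Radon measure on $X$, possibly with atoms, and $\Bo$ is the family of pre-compact Borel sets. By a point process we mean a probability measure $\mu$ on the space $\Gamma_X$ of locally finite subsets of $X$. Its correlation functions, when they exist, are the symmetric functions $k^{(n)}_\mu\ge0$ such that
\[
\int_{\Gamma_X}\sum_{\{x_1,\dots,x_n\}\subset\gamma}f(x_1,\dots,x_n)\,\mu(d\gamma)=\frac1{n!}\int_{X^n}f\,k_\mu^{(n)}\,dm^{\otimes n}
\]
for all symmetric Borel $f\ge0$. A \emph{kernel} is a Borel function $K:X^2\to\mathbb C$. We put
\[
k_K^{(n)}(x_1,\dots,x_n):=\det[K(x_i,x_j)]_{i,j=1}^n,\qquad k_K^{(0)}:=1.
\]
We call $K$ a \emph{correlation kernel} if some point process $\mu$ satisfies $k_\mu^{(n)}=k_K^{(n)}$ a.e.\ for all $n$. Such a $\mu$ is said to be determinantal.

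A kernel will be called \emph{admissible} if
\[
\int_\Delta|K(x,x)|\,m(dx)+\int_{\Delta^2}|K|^2\,dm^{\otimes2}<\infty,\qquad\Delta\in\Bo.
\]
It then defines a Hilbert--Schmidt operator $K^\Delta$ in each complex space $L^2(\Delta,m)$. We write $P^\Delta$ for multiplication by the indicator $\chi_\Delta$. A bounded operator $K$ in $L^2(X,m)$ has integral kernel $K(x,y)$ if $P^\Delta KP^\Delta=K^\Delta$ for all $\Delta\in\Bo$.

By the theorem of Macchi \cite{Mac} and Soshnikov \cite{So} (see also \cite{ST}), a self-adjoint, locally trace-class operator $K$ defines a determinantal point process exactly when $0\le K\le1$.

Now let $X=X_1\sqcup X_2$, $P_i:=P^{X_i}$ and $J:=P_1-P_2$. A kernel is \emph{$J$-Hermitian} if $K(x,y)=\pm\overline{K(y,x)}$, with the plus sign when $x,y$ lie in the same part and the minus sign otherwise. The operator
\begin{equation}\label{hat}
\widehat K:=KP_1+(1-K)P_2=\tfrac12\bigl(1+(2K-1)J\bigr)
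\end{equation}
is then self-adjoint. Lytvynov \cite{Ly} proved the following extension of the Macchi--Soshnikov theorem.

\begin{quote}\itshape
Let a bounded operator $K$ have an admissible $J$-Hermitian kernel. Suppose that, for every $\Delta\in\Bo$ lying in $X_1$ or in $X_2$, the operator $K^\Delta$ is nonnegative and trace-class, with $\Tr K^\Delta=\int_\Delta K(x,x)\,m(dx)$. Then $K(x,y)$ is a correlation kernel if and only if $0\le\widehat K\le1$.
\end{quote}
A second proof of the existence part was given in \cite{AL}.

\subsection{Kernels without symmetry}

Many determinantal point processes, such as biorthogonal ensembles and multi-time processes, come with kernels which have neither of these symmetries. Two kinds of general results are available for such kernels.

The first concerns a finite set $X$ with the counting measure. By the particle-hole duality \cite{BOO}, $\det\widehat K$ must be the probability of the configuration $X_1$. The existence problem is therefore a form of the problem of recognizing matrices with nonnegative principal minors \cite{FP}. Poinas \cite{Po} used this connection to obtain several necessary and sufficient conditions for real matrices $K$. He also showed that $\|2K-1\|\le1$ is sufficient. As observed in \cite{GL}, this corresponds to the condition $L+L^{\mathsf T}\ge0$ of \cite{GBDK} on $L=K(1-K)^{-1}$. Earlier, Rump \cite{Ru1,Ru2} had studied the real eigenvalues of the products of a matrix with all sign matrices $J$, and had related them to the principal minors of its Cayley transform. These results are finite-dimensional, and the continuous case is explicitly left open in \cite{Po}.

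The second is due to Maunoury \cite{Mau} and applies to locally trace-class operators on a general space. It says that the process exists if and only if the would-be local densities of its thinnings are nonnegative. These densities are, up to a constant factor, the functions $k^{(n)}_L$, $n\in\mathbb N$, where $L=\theta K^\Delta(1-\theta K^\Delta)^{-1}$ and $0<\theta<1$. What remains is to decide from the operator $K$ when all these determinants are nonnegative. This is the step at which \cite{Mac,So,Ly} use symmetry. We are not aware of a spectral criterion on a continuous space which dispenses with it.

\subsection{Statement of the problem and of the main result}

Our aim is to find such a criterion. For an admissible kernel $K$ and a Borel splitting $\Delta=\Delta_1\sqcup\Delta_2$ of a set $\Delta\in\Bo$ (either part may be empty), define an operator in $L^2(\Delta,m)$ by
\[
\widehat K[\Delta_1,\Delta_2]:=K^\Delta P^{\Delta_1}+(1-K^\Delta)P^{\Delta_2}.
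\]
We consider two conditions.
\begin{itemize}
\item[(S1)] For every $\Delta\in\Bo$, the family of nonzero eigenvalues of $K^\Delta$, counted with algebraic multiplicity, is invariant under complex conjugation.
\item[(S2)] None of the operators $\widehat K[\Delta_1,\Delta_2]$ has an eigenvalue in $(-\infty,0)$.
\end{itemize}
Condition (S1) holds for every real kernel. It also holds for every $J$-Hermitian kernel, because $K^\Delta$ is then similar to its adjoint. Since
\begin{equation}\label{swap}
\widehat K[\Delta_2,\Delta_1]=1-\widehat K[\Delta_1,\Delta_2],
\end{equation}
condition (S2) says that all real eigenvalues of all these operators lie in $[0,1]$.

We call an admissible kernel \emph{regular} if it has a mean-square limit $\kappa(x)$ at almost every point $(x,x)$ of the diagonal; see Section~\ref{sec3} for the precise definition. For example, an admissible kernel is regular if $X$ can be cut into countably many parts on each of which the kernel is continuous or locally trace-class. On a part of the first kind $\kappa(x)=K(x,x)$, and on a part of the second kind $\kappa$ is the density of the trace. All the kernels in the results recalled above are regular.

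\medskip
\noindent\textbf{Main result.} \emph{A regular kernel $K$ is the correlation kernel of a determinantal point process if and only if it satisfies {\rm(S1)} and {\rm(S2)}, and $K(x,x)\ge\kappa(x)$ for a.e.\ $x$.}
\medskip

This is Theorem~\ref{main}. Three further theorems do not assume regularity.
\begin{itemize}
\item A locally bounded kernel can be turned into an admissible correlation kernel, by a change on a null set, if and only if (S1) and (S2) hold (Theorem~\ref{bounded}).
\item Condition (S1) and the inequality $\|2K-1\|\le1$ are sufficient as soon as $K+K^*$ is locally trace-class (Theorem~\ref{contr}). By \eqref{hat}, for a $J$-Hermitian kernel this inequality is the same as $0\le\widehat K\le1$.
\item For $J$-Hermitian kernels, the boundedness, positivity, trace-class and Hilbert--Schmidt hypotheses of \cite{Ly} all follow from the existence of the process (Theorem~\ref{JH}).
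\end{itemize}

We add two comments on the conditions. First, without symmetry one splitting is not enough: (S2) may fail for exactly one splitting (Remark~\ref{allsplit}). Nor should one expect a test as simple as a single norm inequality, since recognizing matrices with positive principal minors is co-NP-complete \cite{Cox}. Second, (S1) and (S2) are necessary for every admissible kernel, but they are not sufficient without some hypothesis near the diagonal (Remark~\ref{needreg}).

On a finite set, the main result is a reformulation of the matrix results cited above. In the continuum, the difficulty is sufficiency: (S2) concerns only sets of positive measure, whereas the local densities are determinants at individual points. We proceed in two steps. A random choice of the splitting shows that the candidate for the Bogoliubov functional is nonnegative at all simple functions $\varphi>-1$. We then let $\varphi$ concentrate on small sets around finitely many points, and recover the sign of a local density in the limit. The general framework of Fredholm determinants, thinning and local densities is that of \cite{Mac,ST,Ly,Mau}.

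Section~\ref{sec2} adapts this framework to admissible kernels. Section~\ref{sec3} contains the two steps just described. The theorems are stated and proved in Section~\ref{sec4}.

\section{The regularized determinant and local densities}\label{sec2}

For a Hilbert--Schmidt operator $T$, put $\Det_2(1+T):=\Det((1+T)e^{-T})$. We use the following standard facts \cite[Chapter~9]{Si}. The function $t\mapsto\Det_2(1+tT)$ is entire, and $\Det_2(1+T)=\Det(1+T)e^{-\Tr T}$ if $T$ is trace-class. If $S$ is also Hilbert--Schmidt and $\lambda_j$ are the nonzero eigenvalues of $T$, with multiplicity, then
\begin{gather}
\Det_2(1+T)=\prod_j(1+\lambda_j)e^{-\lambda_j},\qquad|\Det_2(1+T)|\le e^{\|T\|_2^2/2},\label{D1}\\
|\Det_2(1+S)-\Det_2(1+T)|\le\|S-T\|_2\exp\bigl(c_0(1+\|S\|_2+\|T\|_2)^2\bigr),\label{D2}\\
\Det_2\bigl((1+S)(1+T)\bigr)=\Det_2(1+S)\Det_2(1+T)\,e^{-\Tr(ST)},\label{D3}\\
\Det_2(1+T)=\exp\sum_{l\ge2}\frac{(-1)^{l-1}}l\Tr T^l\qquad\text{if }\|T\|<1.\label{D4}
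\end{gather}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $c_0$ is an absolute constant. By \eqref{D1} and \eqref{D4}, condition (S1) implies that $\Tr(K^\Delta)^l$ is real for all $l\ge2$.

For $\Delta\in\Bo$, let $\F(\Delta)$ be the space of bounded real Borel functions vanishing outside $\Delta$. We identify a function with the operator of multiplication by it. For an admissible kernel $K$, set
\[
B_K(\varphi):=\exp\Bigl(\int_\Delta\varphi(x)K(x,x)\,m(dx)\Bigr)\Det_2(1+K^\Delta\varphi),\qquad\varphi\in\F(\Delta).
\]
For a sequence $h=(h^{(n)})_{n\ge0}$ with $h^{(n)}\in L^1(\Delta^n)$, we write
\[
\G[h](\varphi):=\sum_{n\ge0}\frac1{n!}\int_{\Delta^n}\varphi^{\otimes n}h^{(n)}\,dm^{\otimes n}
\]
whenever the series converges.

\begin{lemma}\label{series}
If $K$ is admissible, then $k_K^{(n)}\in L^1(\Delta^n)$ and $B_K=\G[k_K]$ on $\F(\Delta)$. For each $c>0$, the $n$th term of this series is $O(2^{-n})$, uniformly in $\varphi\in\F(\Delta)$ with $|\varphi|\le c$.
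\end{lemma}

\begin{proof}
The function $|K(x,y)|$ is also a Hilbert--Schmidt kernel on $\Delta$. Hence the integrals
\[
p_l:=\int_{\Delta^l}\varphi^{\otimes l}\,K(x_1,x_2)K(x_2,x_3)\cdots K(x_l,x_1)\,dm^{\otimes l},\qquad l\ge1,
\]
converge absolutely, and $p_l=\Tr(K^\Delta\varphi)^l$ for $l\ge2$. Expand $k_K^{(n)}$ over permutations and decompose each permutation into cycles. This proves integrability, and it gives the identity of formal power series
\[
\G[k_K](t\varphi)=\exp\sum_{l\ge1}(-1)^{l-1}p_lt^l/l .
\]
By \eqref{D4}, this is the Taylor series of the entire function $e^{tp_1}\Det_2(1+tK^\Delta\varphi)$. The bound follows from \eqref{D1} and the Cauchy estimate on $|t|=2$.
\end{proof}

A \emph{net} is a sequence $(\mathcal P_r)_{r\ge1}$ of countable partitions of $X$ into sets from $\Bo$, called cells, such that $\mathcal P_{r+1}$ refines $\mathcal P_r$ and the cells of $\mathcal P_r$ have diameter at most $1/r$. Let $A_r(x)$ be the cell of $\mathcal P_r$ containing $x$. We disregard the null set of those $x$ for which some $A_r(x)$ has measure zero. The mean value of a function $f$ over a set $A\subset X^n$, with respect to $m^{\otimes n}$, is denoted by $\langle f\rangle_A$.

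\begin{lemma}\label{leb}
Let $p\in\{1,2\}$, and let $f$ be a Borel map from $X^n$ to a separable Hilbert space with $\|f\|^p$ locally integrable. Then, for every net and a.e.\ $x=(x_1,\dots,x_n)$,
\[
\bigl\langle\|f-f(x)\|^p\bigr\rangle_{A_r(x_1)\times\dots\times A_r(x_n)}\to0\qquad(r\to\infty).
\]
\end{lemma}

\begin{proof}
The products of cells generate the Borel $\sigma$-algebra of $X^n$. Apply the martingale convergence theorem on each product of cells of $\mathcal P_1$. For a.e.\ $x$ and all $v$ in a countable dense set, the means of $\|f-v\|^p$ tend to $\|f(x)-v\|^p$. So the upper limit of the means in the statement is at most $2^p\|f(x)-v\|^p$. Let $v\to f(x)$.
\end{proof}

We say that a function on $\Delta^n$ is \emph{proper} if it is integrable, symmetric, and vanishes whenever two of its arguments coincide. The functions $k_K^{(n)}$ of an admissible kernel are proper.

\begin{lemma}\label{uniq}
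Let $h$ be a sequence of proper functions. If $\G[h](t\chi_A)=0$ for all $t\in\mathbb R$ and all Borel $A\subset\Delta$, then every $h^{(n)}$ vanishes a.e.
\end{lemma}

\begin{proof}
We have $\int_{A^n}h^{(n)}=0$ for all $A$ and $n$. For disjoint sets $A_1,\dots,A_n$, inclusion--exclusion gives
\[
n!\int_{A_1\times\dots\times A_n}h^{(n)}=\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\int_{(\bigcup_{i\in S}A_i)^n}h^{(n)}=0 .
\]
Extend $h^{(n)}$ by zero to $X^n$. By Lemma~\ref{leb}, it vanishes at a.e.\ point with distinct coordinates.
\end{proof}

\begin{lemma}\label{real}
For an admissible kernel $K$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] all the functions $k^{(n)}_K$ are real a.e.;
\item[\rm(b)] $B_K(t\chi_\Delta)$ is real for all $t\in\mathbb R$ and $\Delta\in\Bo$;
\item[\rm(c)] $K(x,x)$ is real a.e.\ and {\rm(S1)} holds.
\end{itemize}
In this case all the values of $B_K$ are real.
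\end{lemma}

\begin{proof}
By Lemma~\ref{series}, (a) implies that $B_K$ is real. Lemma~\ref{uniq}, applied to $\Im k_K$, shows that (b) implies (a). By \eqref{D1}, (c) implies (b). If (a) and (b) hold, then $K(x,x)$ is real a.e., and the entire function $\Det_2(1+tK^\Delta)$ is real on $\mathbb R$. Its zeros $-1/\lambda_j$ are therefore symmetric about the real axis, with multiplicities. This gives (c).
\end{proof}

Let $K$ be admissible, $\Delta\in\Bo$ and $\theta\in(0,1)$. Put $T:=\theta K^\Delta$, and suppose that $B_K(-\theta\chi_\Delta)\ne0$. By \eqref{D1}, $1-T$ is then invertible. Define square-integrable maps $a,b:\Delta\to L^2(\Delta,m)$ by
\[
a(x):=\theta K(x,\cdot),\qquad b(y):=\overline{(1-T)^{-1}\theta K(\cdot,y)},
\]
with the value $0$ on the null sets where these formulas make no sense. For $x,y\in\Delta$, put
\begin{equation}\label{defL}
R(x,y):=(a(x),b(y)),\qquad L(x,y):=\theta K(x,y)+R(x,y),
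\end{equation}
and extend both kernels by zero. They are admissible. The operator $R^\Delta=T(1-T)^{-1}T$ is trace-class, and $L^\Delta=(1-T)^{-1}T$. The formula for the trace of a product of two Hilbert--Schmidt operators gives
\begin{equation}\label{trR}
\int_\Delta R(x,x)z(x)\,m(dx)=\Tr(TL^\Delta z)=\Tr(R^\Delta z),\qquad z\in\F(\Delta).
\end{equation}
Now apply \eqref{D3} to the identity $1+T(z-1)=(1-T)(1+L^\Delta z)$ and use \eqref{trR}. We obtain
\begin{equation}\label{fact}
B_K\bigl(\theta(z-\chi_\Delta)\bigr)=B_K(-\theta\chi_\Delta)\,B_L(z),\qquad z\in\F(\Delta).
\end{equation}

For locally trace-class operators, part (ii) of the next proposition is contained in \cite{Mau}.

\begin{proposition}\label{dens}
Let $K$ be admissible.

{\rm(i)} If $K$ is the correlation kernel of $\mu$, then $B_K$ is the Bogoliubov functional of $\mu$:
\begin{equation}\label{bog}
\int_{\Gamma_X}\prod_{x\in\gamma}(1+\varphi(x))\,\mu(d\gamma)=B_K(\varphi),\qquad\varphi\in\F(\Delta),\ \Delta\in\Bo.
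\end{equation}
In particular, $\mu$ is unique.

{\rm(ii)} Suppose that, for every open $\Delta\in\Bo$ and every $\theta\in(0,1)$, we have $B_K(-\theta\chi_\Delta)>0$, and the kernel $L$ in \eqref{defL} satisfies $k_L^{(n)}\ge0$ a.e.\ for all $n$. Then $K$ is a correlation kernel.
\end{proposition}

\begin{proof}
(i) Expand the product and use Lemma~\ref{series}. The convergence is absolute because $k_K^{(n)}\ge0$ and $B_K(|\varphi|)<\infty$. The left-hand side of \eqref{bog} includes the Laplace functional, which determines $\mu$ \cite[Chapter~9]{DVJ}.

(ii) Fix $\Delta$ and $\theta$. The functions $d_\theta^{(n)}:=B_K(-\theta\chi_\Delta)k_L^{(n)}$ are proper and nonnegative. Consider the measure on the finite subsets of $\Delta$ with these local densities; that is, its $n$-point part is the image of $\frac1{n!}d_\theta^{(n)}m^{\otimes n}$. By \eqref{fact},
\[
\G[d_\theta](z)=B_K\bigl(\theta(z-\chi_\Delta)\bigr),\qquad z\in\F(\Delta).
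\]
Taking $z=\chi_\Delta$, we see that this is a probability measure. Its correlation functions
\[
\rho^{(n)}(x)=\sum_{l\ge0}\frac1{l!}\int_{\Delta^l}d_\theta^{(n+l)}(x,y)\,m^{\otimes l}(dy)
\]
are proper and satisfy $\G[\rho](\varphi)=\G[d_\theta](\chi_\Delta+\varphi)=B_K(\theta\varphi)$. By Lemma~\ref{uniq}, $\rho^{(n)}=\theta^nk_K^{(n)}$. Hence $k_K^{(n)}\ge0$ a.e.\ on $\Delta^n$, and
\[
\sum_{n\ge0}\frac{c^n}{n!}\|k_K^{(n)}\|_{L^1(\Delta^n)}=B_K(c\chi_\Delta)<\infty,\qquad c>0.
\]
This bound allows us to expand the products $(z-\chi_\Delta)^{\otimes n}$ and rearrange the series. For all $\theta\in(0,1]$ we get $B_K(\theta(z-\chi_\Delta))=\G[j_\theta](z)$, where
\[
j_\theta^{(n)}(x):=\sum_{l\ge0}\frac{(-1)^l\theta^{n+l}}{l!}\int_{\Delta^l}k_K^{(n+l)}(x,y)\,m^{\otimes l}(dy).
\]
The same bound shows that $j_\theta^{(n)}\to j_1^{(n)}$ in $L^1$ as $\theta\to1$. By Lemma~\ref{uniq}, $j_\theta=d_\theta$ for $\theta<1$. Therefore $j_1^{(n)}\ge0$.

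Repeating the first part of the argument with $j_1$ in place of $d_\theta$, we obtain a finite point process $\mu_\Delta$ on $\Delta$ with Bogoliubov functional $B_K$ and correlation functions $k^{(n)}_K$. Let $\Delta$ run through an increasing sequence of open pre-compact sets with union $X$. The measures $\mu_\Delta$ are consistent, since their Bogoliubov functionals are. The Kolmogorov extension theorem \cite[Chapter~9]{DVJ} gives the required process.
\end{proof}

\section{Splittings and regular kernels}\label{sec3}

We first express (S2) through $B_K$. For a splitting $\Delta=\Delta_1\sqcup\Delta_2$ and $s\ge1$, put
\begin{equation}\label{phis}
\varphi_s:=(s-1)\chi_{\Delta_1}+(s^{-1}-1)\chi_{\Delta_2}.
\end{equation}

\begin{lemma}\label{split}
Let $K$ be admissible, $s>1$ and $\lambda:=(s-1)^{-1}$. Then $-\lambda$ is an eigenvalue of $\widehat K[\Delta_1,\Delta_2]$ if and only if $1+K^\Delta\varphi_s$ is not injective, that is, if and only if $B_K(\varphi_s)=0$.
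\end{lemma}

\begin{proof}
We have $\lambda\varphi_s=1$ on $\Delta_1$ and $(1+\lambda)\varphi_s=-1$ on $\Delta_2$. Hence
\[
\widehat K[\Delta_1,\Delta_2]+\lambda=(1+K^\Delta\varphi_s)\bigl(\lambda P^{\Delta_1}+(1+\lambda)P^{\Delta_2}\bigr).
\]
The second factor is invertible. It remains to use \eqref{D1}.
\end{proof}

\begin{proposition}\label{nec}
Every admissible correlation kernel satisfies {\rm(S1)} and {\rm(S2)}.
\end{proposition}

\begin{proof}
Condition (S1) follows from Lemma~\ref{real}. By \eqref{bog}, $B_K(\varphi_s)$ is the expectation of the positive random variable $s^{|\gamma\cap\Delta_1|-|\gamma\cap\Delta_2|}$. So (S2) follows from Lemma~\ref{split}.
\end{proof}

The next proposition is the first step towards the converse.

\begin{proposition}\label{pos}
Let $K$ be an admissible kernel which satisfies {\rm(S1)} and {\rm(S2)}, with $K(x,x)$ real a.e. Let $\Delta\in\Bo$. Then $B_K(-\theta\chi_\Delta)>0$ for $\theta\in(0,1)$, and $B_K(\varphi)\ge0$ for every simple function $\varphi\in\F(\Delta)$ with $\varphi>-1$.
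\end{proposition}

\begin{proof}
Fix a splitting of $\Delta$. By Lemmas~\ref{real} and~\ref{split}, the continuous function $s\mapsto B_K(\varphi_s)$ is real and has no zeros in $(1,\infty)$. It equals $1$ at $s=1$. Hence
\begin{equation}\label{extreme}
B_K(\varphi_s)>0\qquad\text{for all splittings and all }s\ge1.
\end{equation}
The choice $\Delta_1=\varnothing$ gives the first claim.

Given $\varphi$, choose $s>1$ with $s^{-1}-1\le\varphi\le s-1$. For each $r$, divide $\Delta$ into finitely many Borel sets of diameter at most $1/r$ on which $\varphi$ is constant. Define a random function $\psi_r\in\F(\Delta)$ as follows. On each of these sets it is constant, equal to $s-1$ or $s^{-1}-1$, and its expectation is the value of $\varphi$ there. The values on different sets are independent. Every realization of $\psi_r$ has the form \eqref{phis}, so $\E B_K(\psi_r)>0$ by \eqref{extreme}.

If $x_1,\dots,x_n\in\Delta$ are distinct, then $\E\prod_i\psi_r(x_i)=\prod_i\varphi(x_i)$ for all large $r$. At all other points $k_K^{(n)}$ vanishes. By dominated convergence, each term of the series for $\E B_K(\psi_r)$ tends to the corresponding term for $B_K(\varphi)$. The uniform bound in Lemma~\ref{series} now gives $B_K(\varphi)=\lim_r\E B_K(\psi_r)\ge0$.
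\end{proof}

Given a net, we say that an admissible kernel $K$ is \emph{regular at $x$} if there is a number $\kappa(x)$ such that
\begin{equation}\label{reg}
\bigl\langle|K-\kappa(x)|^2\bigr\rangle_{A_r(x)\times A_r(x)}\to0\qquad(r\to\infty).
\end{equation}
The kernel is \emph{regular} if, for some net, it is regular at a.e.\ $x$. We fix any such net and call $\kappa$ the \emph{diagonal limit} of $K$. The use of martingale averages to recover the diagonal of a trace-class kernel goes back to Brislawn \cite{Br}.

\begin{proposition}\label{examples}
{\rm(i)} Let $a,b$ be locally square-integrable maps from $X$ to a separable Hilbert space. Then $R(x,y)=(a(x),b(y))$ is regular for every net, with diagonal limit $R(x,x)$.

{\rm(ii)} Let $K$ be admissible and let $X=\bigsqcup_jX_j$ be a countable Borel partition. Suppose that, for each $j$, either $K$ is continuous on $X_j^2$, or $K^\Delta$ is trace-class for all $\Delta\in\Bo$ contained in $X_j$. Then $K$ is regular. In the first case $\kappa(x)=K(x,x)$ on $X_j$. In the second case $\int_\Delta\kappa\,dm=\Tr K^\Delta$ for all such $\Delta$.

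{\rm(iii)} An admissible kernel is regular at each atom $x$ of $m$, with $\kappa(x)=K(x,x)$.

{\rm(iv)} If $K$ satisfies {\rm(S1)} and is regular at $x$, then $\kappa(x)$ is real.
\end{proposition}

\begin{proof}
(i) Write $R(u,v)-R(x,x)=(a(u)-a(x),b(v))+(a(x),b(v)-b(x))$ and apply Lemma~\ref{leb} to $a$ and $b$.

(ii) Take a net whose first partition refines $\{X_j\}$. The continuous case is clear. In the other case, let $A\subset X_j$ be a cell of $\mathcal P_1$. Factor $K^A$ into two Hilbert--Schmidt operators. This gives square-integrable maps $a,b$ such that $K(x,y)=(a(x),b(y))$ a.e.\ on $A^2$, and such that $(a(x),b(x))$ is the density on $A$ of the complex measure $\Delta\mapsto\Tr K^\Delta$. Now use (i).

(iii) The sets $A_r(x)$ decrease to $\{x\}$. So the integral of $|K-K(x,x)|^2$ over $A_r(x)^2$ tends to zero, while $m(A_r(x))\ge m(\{x\})>0$.

(iv) Let $\Pi_r$ be the orthogonal projection onto the span of $\chi_{A_r(x)}$, and let $T_r:=K^{A_r(x)}/m(A_r(x))$. Then \eqref{reg} says that $\|T_r-\kappa(x)\Pi_r\|_2\to0$. Hence the real numbers $\Tr T_r^2$ and $\Tr T_r^3$ tend to $\kappa(x)^2$ and $\kappa(x)^3$. Both limits are real, and so $\kappa(x)$ is real.
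\end{proof}

We come to the second step. For an admissible kernel and a net, put
\[
\omega(x):=\limsup_{r\to\infty}\bigl\langle|K|^2\bigr\rangle^{1/2}_{A_r(x)\times A_r(x)}.
\]

\begin{proposition}\label{key}
Let $K$ be an admissible kernel which satisfies {\rm(S1)} and {\rm(S2)}, with $K(x,x)$ real a.e. Suppose that, for some net, a.e.\ point $x$ is of one of the following types:
\begin{itemize}
\item[\rm(I)] $K$ is regular at $x$ and $K(x,x)\ge\kappa(x)$;
\item[\rm(II)] $K(x,x)\ge2\omega(x)$.
\end{itemize}
Then $K$ is a correlation kernel.
\end{proposition}

\begin{proof}
A point of both types will be counted as type (I). Fix an open set $\Delta\in\Bo$ and $\theta\in(0,1)$. By Proposition~\ref{pos}, $B_K(-\theta\chi_\Delta)>0$, so the kernels $R$ and $L$ in \eqref{defL} are defined. By Proposition~\ref{dens}, it suffices to show that $k^{(n)}_L\ge0$ a.e.\ for each $n$.

By \eqref{fact} and Lemma~\ref{real}, all the functions $k_L^{(n)}$ are real a.e. In particular, $L(x,x)$ is real a.e. Hence \eqref{fact} and Proposition~\ref{pos} give
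\begin{equation}\label{Lpos}
\Det_2(1+L^\Delta z)\ge0\qquad\text{for all simple }z\in\F(\Delta),\ z\ge0.
\end{equation}
The rest of the proof has four steps.

(1) \emph{Choice of a point.} We need only consider points $(x_1,\dots,x_n)\in\Delta^n$ with distinct coordinates. By Lemma~\ref{leb} and Proposition~\ref{examples}(i), almost every such point has the following properties:
\begin{itemize}
\item each $x_i$ is of type (I) or (II), and $R$ is regular at $x_i$ with limit $R(x_i,x_i)$;
\item for $i\ne j$, the mean of $|L-L(x_i,x_j)|^2$ over $A_r(x_i)\times A_r(x_j)$ tends to zero;
\item all principal minors of the matrix $[L(x_i,x_j)]$ are real.
\end{itemize}
Fix such a point. Put $(\kappa_i,\omega_i):=(\kappa(x_i),0)$ if $x_i$ is of type (I), and $(\kappa_i,\omega_i):=(0,\omega(x_i))$ if it is of type (II). Define an $n\times n$ matrix $M$ by
\[
M_{ij}:=L(x_i,x_j)\quad(i\ne j),\qquad M_{ii}:=\theta\kappa_i+R(x_i,x_i).
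\]
Then $[L(x_i,x_j)]-M$ is a real diagonal matrix, with entries $\theta(K(x_i,x_i)-\kappa_i)\ge2\theta\omega_i$. In particular, the principal minors $c_S$ of $M$ are real. Put
\[
F(\tau_1,\dots,\tau_n):=\det\bigl(1+M\diag(\tau_i)\bigr)=\sum_{S\subset\{1,\dots,n\}}c_S\prod_{i\in S}\tau_i,\qquad c_\varnothing=1.
\]
By continuity, it suffices to prove that $\det(M+\diag(y_i))\ge0$ whenever $y_i>2\theta\omega_i$ for all $i$. We fix such $y_i$. The inequality to be proved is then
\begin{equation}\label{goal}
F(1/y_1,\dots,1/y_n)\ge0.
\end{equation}

(2) \emph{Concentration.} For large $r$, the sets $A_i:=A_r(x_i)$ are disjoint and lie in $\Delta$. Put
\[
m_i:=m(A_i),\qquad e_i:=m_i^{-1/2}\chi_{A_i},\qquad D:=\sum_im_i^{-1/2}P^{A_i};
\]
we suppress the dependence of these objects on $r$. The vectors $e_i$ are orthonormal. Let $W_r$ be the operator which has matrix $M$ in the basis $(e_i)$ and vanishes on the orthogonal complement. Put $E_{r,i}:=0$ for type (I) and $E_{r,i}:=\theta K^{A_i}/m_i$ for type (II), and let $E_r:=\sum_iE_{r,i}$. Then
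\begin{equation}\label{approx}
\|DL^\Delta D-E_r-W_r\|_2\to0,\qquad\limsup_{r\to\infty}\|E_{r,i}\|_2=\theta\omega_i.
\end{equation}
Indeed, consider the $(i,j)$ block of $DL^\Delta D-E_r-W_r$. If $i=j$ and $x_i$ is of type (II), its squared Hilbert--Schmidt norm is the mean of $|R-R(x_i,x_i)|^2$ over $A_i^2$. In all other cases it is the mean of $|L-M_{ij}|^2$ over $A_i\times A_j$. All these means tend to zero by step (1).

Let $Q:=\prod_i[0,2/y_i]$. Since $2\theta\omega_i/y_i<1$, there is $q<1$ such that
\begin{equation}\label{q}
t_i\|E_{r,i}\|_2\le q\qquad\text{for all }t\in Q,\text{ all }i,\text{ and all large }r.
\end{equation}
For $t\in Q$, put $\mathbf t:=\sum_it_iP^{A_i}$ and apply \eqref{Lpos} to
\[
z=D\mathbf tD=\sum_it_im_i^{-1}\chi_{A_i}.
\]
The operators $L^\Delta D\mathbf tD$ and $DL^\Delta D\mathbf t$ have the same nonzero eigenvalues, with multiplicities. Hence $\Det_2(1+DL^\Delta D\mathbf t)\ge0$. By \eqref{D2} and \eqref{approx}, the distance from $\Det_2(1+(E_r+W_r)\mathbf t)$ to $[0,\infty)$ tends to zero, uniformly in $t\in Q$.

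To compute this determinant, write
\[
1+(E_r+W_r)\mathbf t=(1+G)(1+E_r\mathbf t),\qquad G:=W_r\mathbf t(1+E_r\mathbf t)^{-1}.
\]
The range of $G$ lies in the span of the $e_i$. On this span $G$ has matrix $M\diag(\tau_{r,i}(t_i))$, where
\[
\tau_{r,i}(t_i):=t_i\bigl((1+t_iE_{r,i})^{-1}e_i,e_i\bigr).
\]
Also, $\Tr G+\Tr(GE_r\mathbf t)=\Tr(W_r\mathbf t)=\sum_iM_{ii}t_i$. Put $\tau_r(t):=(\tau_{r,i}(t_i))_{i=1}^n$. By \eqref{D3},
\[
\Det_2\bigl(1+(E_r+W_r)\mathbf t\bigr)=F(\tau_r(t))\prod_{i=1}^ne^{-M_{ii}t_i}\Det_2(1+t_iE_{r,i}).
\]
The numbers $M_{ii}$ are real. By (S1), \eqref{D4} and \eqref{q}, $\Det_2(1+t_iE_{r,i})$ is the exponential of a real number of modulus at most $\sum_{l\ge2}q^l/l$. So the product over $i$ is positive and bounded away from zero, uniformly in $r$ and $t$. We conclude that
\begin{equation}\label{dist}
\sup_{t\in Q}\operatorname{dist}\bigl(F(\tau_r(t)),[0,\infty)\bigr)\to0\qquad(r\to\infty).
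\end{equation}
If all the $x_i$ are of type (I), then $\tau_r(t)=t$, and \eqref{goal} is proved. The remaining steps deal with type (II).

(3) \emph{Real parts.} Let $f:=(1+t_iE_{r,i})^{-1}e_i$. By \eqref{q}, $\|e_i-f\|=\|t_iE_{r,i}f\|\le\|f\|$. This means that $\Re(f,e_i)\ge1/2$. Hence $\Re\tau_{r,i}(2/y_i)\ge1/y_i$, while $\tau_{r,i}(0)=0$. By continuity, there is a point $t^{(r)}\in Q$ such that
\[
\Re\tau_{r,i}(t_i^{(r)})=1/y_i,\qquad i=1,\dots,n.
\]

(4) \emph{Imaginary parts.} Suppose that $c_S\ne0$ and $i\in S$. Since $\tau_{r,j}(0)=0$, inclusion--exclusion expresses $c_S\prod_{j\in S}\tau_{r,j}(t_j)$ as an alternating sum of values of $F\circ\tau_r$. These values are taken at points obtained from $t$ by replacing some coordinates with $0$. By \eqref{dist}, and since $c_S$ is real,
\[
\Im\prod_{j\in S}\tau_{r,j}(t_j)\to0\qquad\text{uniformly in }t\in Q.
\]
By \eqref{q}, there is a constant $C$, independent of $r$, such that $|\tau_{r,j}(t_j)|\le C$ and $|\tau_{r,j}(t_j)-t_j|\le Ct_j^2$. Take $t_i=t_i^{(r)}$, take $t_j=\varepsilon$ for $j\in S\setminus\{i\}$ with $\varepsilon>0$ small, and divide by $\varepsilon^{|S|-1}$. We get
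\[
\limsup_{r\to\infty}|\Im\tau_{r,i}(t_i^{(r)})|\le C'\varepsilon,
\]
where $C'$ does not depend on $\varepsilon$. Hence $\tau_{r,i}(t_i^{(r)})\to1/y_i$ for every variable on which $F$ actually depends. Thus $F(\tau_r(t^{(r)}))\to F(1/y_1,\dots,1/y_n)$, and \eqref{goal} follows from \eqref{dist}.
\end{proof}

\section{Main results}\label{sec4}

As usual, an inequality between complex numbers includes the statement that they are real.

\begin{theorem}\label{main}
Let $K$ be a regular kernel with diagonal limit $\kappa$. Then $K$ is a correlation kernel if and only if {\rm(S1)} and {\rm(S2)} hold and $K(x,x)\ge\kappa(x)$ a.e.

In this case the point process is unique, and its Bogoliubov functional is $B_K$. The kernel $K_0$ obtained from $K$ by replacing $K(x,x)$ with $\kappa(x)$ is also a correlation kernel. The process with kernel $K$ is the independent superposition of the process with kernel $K_0$ and the Poisson process with intensity $(K(x,x)-\kappa(x))\,m(dx)$.
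\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{key}, with a.e.\ point of type (I).

Conversely, let $K$ be a correlation kernel. Proposition~\ref{nec} gives (S1) and (S2). Since $k_K^{(1)}$ and $k_K^{(2)}$ are nonnegative, we have $K(u,u)\ge0$ and
\[
K(u,v)K(v,u)\le K(u,u)K(v,v)\qquad\text{a.e.}
\]
Average this inequality over $A_r(x)^2$ and let $r\to\infty$. By \eqref{reg} and Lemma~\ref{leb}, $\kappa(x)^2\le K(x,x)^2$ for a.e.\ $x$. Since $\kappa$ is real by Proposition~\ref{examples}(iv), we get $|\kappa(x)|\le K(x,x)$ a.e.

Uniqueness and the form of the Bogoliubov functional follow from Proposition~\ref{dens}(i). Put $\kappa(x):=K(x,x)$ on the null set where $\kappa$ is undefined. By Proposition~\ref{examples}(iii), $K(x,x)-\kappa(x)$ vanishes at the atoms of $m$. So the Poisson intensity is non-atomic, and $K_0=K$ a.e.\ on $X^2$. Since $|\kappa(x)|\le K(x,x)$, the kernel $K_0$ is admissible. By the first part of the theorem, it is a correlation kernel. Finally,
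\[
B_K(\varphi)=B_{K_0}(\varphi)\exp\int\varphi(x)\bigl(K(x,x)-\kappa(x)\bigr)\,m(dx),
\]
which is the Bogoliubov functional of the stated superposition.
\end{proof}

That a larger diagonal produces an additional Poisson component is a familiar observation; such superpositions are studied in \cite{Qiu}. The theorem shows that, for a regular kernel, no other choice of the diagonal is possible. Combining it with Proposition~\ref{examples}(ii), we get the following special case.

\begin{corollary}\label{cont}
Let $K$ be a real kernel. Suppose that $K$ is continuous, or that it is admissible and every $K^\Delta$ is trace-class with $\Tr K^\Delta=\int_\Delta K(x,x)\,m(dx)$. Then $K$ is a correlation kernel if and only if none of the operators $\widehat K[\Delta_1,\Delta_2]$ has a negative eigenvalue.
\end{corollary}

The next theorem allows arbitrary bounded behaviour near the diagonal, for instance a jump across it.

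\begin{theorem}\label{bounded}
Let $K$ be a locally bounded kernel. There is an admissible correlation kernel which coincides with $K$ $m^{\otimes2}$-a.e.\ if and only if {\rm(S1)} and {\rm(S2)} hold. This kernel can be chosen to be locally bounded and equal to $K$ off the diagonal.
\end{theorem}

\begin{proof}
Conditions (S1) and (S2) depend only on the operators $K^\Delta$, so necessity follows from Proposition~\ref{nec}.

Conversely, fix any net. The function $\omega$ is Borel and locally bounded; we set it equal to $0$ on the null set where it is undefined. Replace $K(x,x)$ with $2\omega(x)$ at every point $x$ which is not an atom. This changes $K$ on an $m^{\otimes2}$-null set only, and almost all of these points are now of type (II). At an atom $x$, the value $K(x,x)$ is real, by (S1) with $\Delta=\{x\}$. So $x$ is of type (I), by Proposition~\ref{examples}(iii). Proposition~\ref{key} applies.
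\end{proof}

By \eqref{hat}, the inequality $\|2K-1\|\le1$ implies $\|2\widehat K[\Delta_1,\Delta_2]-1\|\le1$ for every splitting, and hence (S2). Under this inequality no regularity is needed for the skew-adjoint part of $K$. The next theorem extends to general spaces the sufficient conditions of \cite{GBDK,Po} for finite sets. We write $\Re K:=(K+K^*)/2$, and note that
\begin{equation}\label{disc}
\|2K-1\|\le1\quad\Longleftrightarrow\quad K^*K\le\Re K.
\end{equation}

\begin{theorem}\label{contr}
Let $K$ be a bounded operator in $L^2(X,m)$ such that $\|2K-1\|\le1$ and $\Re K$ is locally trace-class. Then every $K^\Delta:=P^\Delta KP^\Delta$, $\Delta\in\Bo$, is Hilbert--Schmidt. Suppose that {\rm(S1)} holds, as it does if $K$ is real. Then every admissible integral kernel of $K$ satisfying
\begin{equation}\label{diag}
\int_\Delta K(x,x)\,m(dx)\ge\Tr\Re K^\Delta,\qquad\Delta\in\Bo,
\end{equation}
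is a correlation kernel. There exists such an integral kernel with equality in \eqref{diag}.
\end{theorem}

\begin{proof}
By \eqref{disc}, $\|KP^\Delta\|_2^2\le\Tr\Re K^\Delta<\infty$. To get equality in \eqref{diag}, take for $K(x,x)$ the density of the measure $\Delta\mapsto\Tr\Re K^\Delta$. At an atom, (S1) shows that this agrees with the value prescribed by the operator.

Now take any admissible integral kernel satisfying \eqref{diag}. By Lemma~\ref{real}, $B_K$ is real. Fix $\Delta\in\Bo$. Since $\|K\|\le1$, the continuous function $\theta\mapsto B_K(-\theta\chi_\Delta)$ has no zeros in $[0,1)$, so it is positive there. Fix $\theta\in(0,1)$, and let $T$, $R$ and $L$ be as in \eqref{defL}. By \eqref{fact} and Lemma~\ref{real}, all the functions $k_L^{(n)}$ are real a.e.

We have $\|2T-1\|\le\theta\|2K^\Delta-1\|+1-\theta\le1$. By \eqref{disc},
\[
\Re L^\Delta=(1-T^*)^{-1}(\Re T-T^*T)(1-T)^{-1}\ge0.
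\]
The operator $\Re L^\Delta=\Re T+\Re R^\Delta$ is also trace-class. Its square root therefore provides a square-integrable map $g:\Delta\to L^2(\Delta,m)$ such that
\[
\tfrac12\bigl(L(x,y)+\overline{L(y,x)}\bigr)=(g(x),g(y))\quad\text{a.e.},\qquad\int_A\|g\|^2\,dm=\Tr\Re L^A\quad(A\subset\Delta).
\]
By \eqref{trR} and \eqref{diag}, $\int_AL(x,x)\,m(dx)\ge\Tr\Re L^A$ for all Borel $A\subset\Delta$. Hence $L(x,x)\ge\|g(x)\|^2$ a.e.

Thus, for a.e.\ $(x_1,\dots,x_n)$, the Hermitian part of the matrix $[L(x_i,x_j)]$ is the sum of a Gram matrix and a nonnegative diagonal matrix. So the real eigenvalues of $[L(x_i,x_j)]$ are nonnegative. Its characteristic polynomial is real, so the other eigenvalues come in conjugate pairs. Hence its determinant is nonnegative, and Proposition~\ref{dens}(ii) applies.
\end{proof}

We now return to $J$-Hermitian kernels. The following statement contains the theorem of \cite{Ly} and, for $X_2=\varnothing$, the Macchi--Soshnikov theorem.

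\begin{theorem}\label{JH}
Let $X=X_1\sqcup X_2$ be a Borel splitting, and let $K(x,y)$ be an arbitrary $J$-Hermitian Borel function. It is a correlation kernel if and only if the following conditions hold:
\begin{itemize}
\item[\rm(a)] $K(x,y)$ is admissible, and it is the integral kernel of a bounded operator $K$ with $0\le\widehat K\le1$;
\item[\rm(b)] for every $\Delta\in\Bo$ lying in $X_1$ or in $X_2$, the operator $K^\Delta$ is trace-class and $\Tr K^\Delta\le\int_\Delta K(x,x)\,m(dx)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a) and (b). Then $\|2K-1\|=\|2\widehat K-1\|\le1$, $\Re K=P_1KP_1+P_2KP_2$, and (S1) holds. So Theorem~\ref{contr} applies.

Conversely, let $K(x,y)$ be a correlation kernel. Put $d(x):=K(x,x)$ and $N(A):=|\gamma\cap A|$. Then $d\ge0$ a.e., and
\begin{equation}\label{cs}
0\le k_K^{(2)}(x,y)=d(x)d(y)-|K(x,y)|^2\qquad\text{a.e.\ on }X_1^2\cup X_2^2.
\end{equation}

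(1) \emph{Admissibility.} Let $\Delta\in\Bo$ lie in $X_i$, and put $A_c:=\{x\in\Delta:d(x)\le c\}$. By \eqref{cs}, $\operatorname{Var}N(A_c)\le\E N(A_c)<\infty$. Suppose that $\int_\Delta d\,dm=\infty$. Then $\E N(A_c)\to\infty$ as $c\to\infty$, and Chebyshev's inequality gives $N(\Delta)=\infty$ a.s. This is impossible, so $d$ is locally integrable. By \eqref{cs}, it follows that $K\in L^2(\Delta^2)$ and $\E N(\Delta)^2<\infty$. For pre-compact $\Delta_1\subset X_1$ and $\Delta_2\subset X_2$, we then have
\[
\int_{\Delta_1\times\Delta_2}\bigl(d(x)d(y)+|K(x,y)|^2\bigr)\,dm^{\otimes2}=\E\,N(\Delta_1)N(\Delta_2)<\infty.
\]
Thus the kernel is admissible.

(2) \emph{The operator inequality.} Let $\Delta\in\Bo$ and $\Delta_i:=\Delta\cap X_i$. The operators $\widehat K[\Delta_1,\Delta_2]$ and $\widehat K[\Delta_2,\Delta_1]$ are self-adjoint compact perturbations of projections. So every negative point of their spectra is an eigenvalue. By Proposition~\ref{nec} and \eqref{swap}, $0\le\widehat K[\Delta_1,\Delta_2]\le1$. By \eqref{hat}, $\|2K^\Delta-1\|\le1$, and hence $\|K^\Delta\|\le1$. Since $\Delta$ is arbitrary, (a) follows.

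(3) \emph{The trace.} Let $\Delta\in\Bo$ lie in $X_i$. By step (2), $K^\Delta\ge0$. Fix a net, and let $\Pi_r$ be the orthogonal projection of $L^2(\Delta,m)$ onto the functions which are constant on each set $A\cap\Delta$, $A\in\mathcal P_r$. By martingale convergence, $\Pi_r\to1$ strongly. Summing over those sets $A'=A\cap\Delta$ which have positive measure and using \eqref{cs}, we get
\[
\Tr(\Pi_rK^\Delta\Pi_r)=\sum_{A'}\frac1{m(A')}\int_{A'\times A'}K\,dm^{\otimes2}\le\sum_{A'}\frac1{m(A')}\Bigl(\int_{A'}\sqrt d\,dm\Bigr)^2\le\int_\Delta d\,dm.
\]
Fatou's lemma, applied in a fixed orthonormal basis, gives (b).
\end{proof}

Condition (S2) can also be checked by arguments which have nothing to do with the Hilbert space structure. The following corollary is an example. For Markov chains on a finite set, the resulting process is the set of roots of a random spanning forest \cite{AG}.

\begin{corollary}
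Let $1\le p\le\infty$, and let $(G_\alpha)_{\alpha>0}$ be a contraction resolvent on the real space $L^p(X,m)$:
\[
G_\beta-G_\alpha=(\alpha-\beta)G_\alpha G_\beta,\qquad\|\alpha G_\alpha\|\le1.
\]
Suppose that, on bounded functions with compact support, $G_1$ is given by a continuous real kernel $K$. Then $K$ is a correlation kernel.
\end{corollary}

\begin{proof}
By Corollary~\ref{cont} and Lemma~\ref{split}, it suffices to show that a real solution $f\in L^2(\Delta,m)$ of $f+K^\Delta\varphi_sf=0$, $s>1$, is zero. Such an $f$ is bounded. The function $u:=-G_1(\varphi_sf)\in L^p(X,m)$ coincides with $f$ on $\Delta$, so $u=-G_1(\varphi_su)$. The resolvent equation gives $u=G_s((s-1-\varphi_s)u)$. Since $0\le s-1-\varphi_s\le s-s^{-1}$ on $X$, we get $\|u\|_p\le(1-s^{-2})\|u\|_p$. Hence $u=0$ and $f=0$.
\end{proof}

\begin{remark}
Theorem~\ref{contr} produces stationary processes with strong attraction. Let $X=\mathbb R$ with Lebesgue measure. Put $a(x):=c\operatorname{sgn}(x)|x|^{-1/4}e^{-|x|}$ and $a(0):=0$, where $c>0$ is so small that $\|a\|_{L^1}\le1/2$. Let $A$ be the operator of convolution with $a$, and let $K:=A+2A^*A$. Since $A^*=-A$,
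\[
K^*K=A^*A+4(A^*A)^2\le2A^*A=\Re K.
\]
Since $a\in L^2$, the operator $2A^*A$ is locally trace-class. It is the convolution with a continuous even function $g$ such that $|g|\le g(0)$, and $\Tr\Re K^\Delta=g(0)m(\Delta)$. So $g(x-y)+a(x-y)$ is a correlation kernel. The process has constant intensity $g(0)$, while
\[
k_K^{(2)}(x,y)=g(0)^2-g(x-y)^2+a(x-y)^2\to\infty\qquad\text{as }0\ne x-y\to0.
\]
By \eqref{cs}, this process has no $J$-Hermitian correlation kernel, for any splitting of $\mathbb R$.
\end{remark}

\begin{remark}\label{allsplit}
No splitting can be omitted from (S2), even on a finite set. Let $X=\{1,\dots,n\}$, $n\ge2$, with the counting measure. Fix a splitting of $X$, with sign matrix $J_0$. Define $K$ by $2K-1=-(n-1)^{-1}UJ_0$, where all entries of $U$ equal $1$. For a splitting of a set $\Delta$, with sign matrix $J$, the matrix $2\widehat K[\Delta_1,\Delta_2]-1$ has rank at most one and trace
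\[
-(n-1)^{-1}\sum_{x\in\Delta}J_0(x,x)J(x,x).
\]
This number is less than $-1$ exactly when $\Delta=X$ and $J=J_0$.
\end{remark}

\begin{remark}\label{needreg}
Conditions (S1) and (S2) are not sufficient for all admissible kernels, even if the diagonal may be chosen freely. Let $X=[0,1]$ with Lebesgue measure, and let $K(x,y)=c|x-y|^{-1/4}$ for $x\ne y$. This Riesz kernel defines a nonnegative Hilbert--Schmidt operator. For small $c>0$ we have $0\le K\le1$, so (S1) and (S2) hold. However, any choice of $K(x,x)$ is bounded on some set of positive measure, and then $k_K^{(2)}\ge0$ fails for close pairs of points of this set. So a hypothesis such as those of Theorems~\ref{main}--\ref{contr} is unavoidable. For admissible kernels outside the classes treated here, we prove only the necessity of (S1) and (S2).
\end{remark}

\end{document}
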